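\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\providecommand{\tr}{}
\renewcommand{\tr}{\operatorname{tr}}
\newtheorem{result}{Result}

\begin{document}
\title{Gauging away a big bang with a non-degenerate frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three-dimensional spin-3 gravity the Milne big bang is known to be gauge equivalent to a smooth bouncing metric. We show that this bounce is still singular, because its higher spin frame fails to determine the spin connection. An index forces the same failure in every $SL(N,\mathbb R)$ gauge that joins the contracting and expanding Milne phases. We then construct a spin-3 gauge that does remove the singularity. It is geodesically complete, its curvature and spin-3 field are bounded, and its frame is non-degenerate at every point. It can be chosen to coincide with Milne from an arbitrarily early time onwards. We also prove that if only the metric is examined, every singularity of flat space Einstein gravity in three dimensions can be gauged away when $N\ge10$.
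\end{abstract}

\section{Cosmological Singularities in Higher Spin Theory}
\noindent
Before calling a singularity an artefact, one has to decide what a non-singular solution looks like. In general relativity the metric settles this. A theory with a larger gauge symmetry, such as the one expected of tensionless strings, has more ways of removing a singularity from the metric. It also has more places to hide one.

The standard test case is the Milne universe,
\begin{equation}
ds^2=-dT^2+r_C^2dX^2+\alpha^2T^2d\phi^2 ,\qquad \phi\sim\phi+2\pi, \label{milne}
\end{equation}
with $\alpha,r_C>0$. Krishnan and Roy \cite{KR2} found a spin-3 gauge transformation that turns it into the bounce
\begin{equation}
ds^2=-dT^2+r_C^2dX^2+\alpha^2(T^2+\beta^2)d\phi^2 . \label{bounce}
\end{equation}
Krishnan and Raju \cite{KRaju} combined this with the behaviour of string amplitudes at low tension \cite{Craps} to argue that at least some cosmological singularities are gauge artefacts. They left open whether the higher spin fields that accompany (\ref{bounce}) are themselves acceptable.

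There is a sharp test for this. At $T=0$ in (\ref{milne}) the triad ceases to determine the spin connection. In pure gravity a Lorentzian metric rules out this failure, but with higher spins it does not. Lei and Ross \cite{LeiRoss}, building on Fujisawa and Nakayama \cite{FN}, gave Chern-Simons solutions whose metric is invertible but whose frame does not determine the connection. The passage to a theory of a metric coupled to higher spin tensors then breaks down. We will therefore call a gauge {\em regular} if its metric is Lorentzian and geodesically complete, and its frame determines the connection at every point.

Does the Milne universe have a regular gauge? We answer this in three steps.
\begin{itemize}
\item Smoothing the metric is always possible. For $N\ge10$, the gauge orbit of any solution of pure gravity contains every metric (section 3).
\item The gauge of (\ref{bounce}) is not regular. For any $N$, neither is any other gauge that retains both the contracting and the expanding Milne phases (section 4).
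\item A regular gauge nevertheless exists, already for spin 3 (section 5). This is our main result. Its metric is
\begin{equation}
ds^2=-\frac{T^4+\gamma^4}{T^2(T^2+\beta^2)}\,dT^2+r_C^2dX^2+\alpha^2(T^2+\beta^2)\,d\tilde\phi^2,\qquad T>0, \label{new}
\end{equation}
where $\beta,\gamma>0$ are arbitrary and $\tilde\phi-\phi$ is a function of $T$. The big bang is replaced by an infinitely long, asymptotically static past.
\end{itemize}

\section{Higher Spin Gauges and Non-Degenerate Frames}

Flat space higher spin gravity \cite{Afshar,Gonzalez} is a Chern-Simons theory for $\omega+\epsilon e$, where $\epsilon^2=0$ \cite{Grassmann}. The one-forms $\omega$ and $e$ take values in $sl(N,\mathbb R)$ and obey
\begin{equation}
d\omega+\omega\wedge\omega=0,\qquad de+\omega\wedge e+e\wedge\omega=0. \label{eom}
\end{equation}
Every gauge transformation is composed of two pieces. One is a local Lorentz transformation, which conjugates $e$ by an $SL(N,\mathbb R)$ matrix. The other is a translation,
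\begin{equation}
\omega\to\omega,\qquad e\to e+D\xi,\qquad D\xi=d\xi+[\omega,\xi], \label{transl}
\end{equation}
which is exact for finite $\xi$ because $\epsilon^2=0$.

Let $E_{ij}$ be the matrix units. Gravity sits in the principal $sl(2,\mathbb R)$ spanned by
\[
H=\tfrac12\,{\rm diag}(N-1,N-3,\dots,1-N),\qquad L_+=\tfrac12\sum_i\sqrt{i(N-i)}\,E_{i,i+1},\qquad L_-=L_+^{\rm t}.
\]
By {\em weight} we mean the eigenvalue of ${\rm ad}\,H$, so $E_{ij}$ has weight $j-i$. The metric is $g_{\mu\nu}=\langle e_\mu,e_\nu\rangle$, where $\langle a,b\rangle=\tr(ab)/\tr H^2$. Under $sl(2,\mathbb R)$ the algebra is an orthogonal sum $V_1\oplus\dots\oplus V_{N-1}$ of irreducible representations. Here $V_s$ has weights $-s,\dots,s$, and $V_1$ is $sl(2,\mathbb R)$ itself.

For any curve $Y(T)$ in the algebra, the fields
\begin{equation}
\omega=\alpha H\,d\phi,\qquad e=Y'\,dT+r_CH\,dX+\alpha[H,Y]\,d\phi \label{sym}
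\end{equation}
solve (\ref{eom}), since $e=r_CH\,dX+DY$. The Milne universe is $Y=T(L_+-L_-)$. Two curves are related by the single-valued translation $\xi=Y_2-Y_1$, so all these solutions are gauge equivalent to Milne. We call them the {\em symmetric gauges}. Up to Lorentz transformations, they are everything that can be reached with parameters depending only on $T$. The coordinate $X$ may be periodic, as in \cite{KR2}, or non-compact.

For given $e$, the second equation in (\ref{eom}) is a square linear system for $\omega$. The difference $\eta$ of two solutions satisfies
\begin{equation}
({\cal T}\eta)_{\mu\nu}\equiv[e_\mu,\eta_\nu]-[e_\nu,\eta_\mu]=0. \label{kernel}
\end{equation}
Following \cite{LeiRoss}, the frame is {\em non-degenerate} at a point if (\ref{kernel}) implies $\eta=0$ there. For $N=2$ this says that the triad is invertible.

What we will exploit is that (\ref{kernel}) is the stationarity condition of a real quadratic form,
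\begin{equation}
B(\eta)=\tr\big(e_1[\eta_2,\eta_3]+e_2[\eta_3,\eta_1]+e_3[\eta_1,\eta_2]\big). \label{B}
\end{equation}
The frame is non-degenerate exactly when $B$ is. We write $\nu$ for the signature of $B$, the number of its positive eigenvalues minus the number of negative ones. We also set
\begin{equation}
\tau=\tr\big(e_1[e_2,e_3]\big).
\end{equation}
Both $\nu$ and $\tau$ are Lorentz invariant. A change of basis $\Lambda$ on the spacetime index multiplies $B$ and $\tau$ by $\det\Lambda$, and so multiplies $\nu$ by the sign of $\det\Lambda$.

\section{Gauging Away Every Metric Singularity}

We first ask how much can be achieved if only the metric is examined.

\begin{result}
Let $N\ge10$. Let $(\omega,e)$ be a smooth $sl(2,\mathbb R)$-valued solution of (\ref{eom}) on any three-manifold, with a metric $g$ that may degenerate. For every smooth symmetric tensor $h$ there is a smooth translation (\ref{transl}) that changes the metric to exactly $g+h$. Its parameter can be supported in any neighbourhood of the support of $h$.
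\end{result}

Since $\omega$ lies in $V_1$, the derivative $D$ preserves each $V_s$. Consider the four subspaces
\[
W_0=V_2\oplus V_7,\qquad W_1=V_3\oplus V_6,\qquad W_2=V_4\oplus V_5,\qquad W_3=V_9 .
\]
They are orthogonal to one another and to $e$. The inner product pairs weight $k$ only with weight $-k$, and $V_s$ has $s$ positive weights. Each $W_j$ therefore contains nine pairs $n_a,\bar n_a$ with $\langle n_a,\bar n_b\rangle=\frac12\delta_{ab}$ and all other products zero. On a contractible patch the flat connection extends them to sections with $Dn_a=D\bar n_a=0$. For any functions $u_a,v_a$ we then have
\begin{equation}
\xi=\sum_{a=1}^9(u_an_a+v_a\bar n_a)\quad\Longrightarrow\quad\langle D\xi,D\xi\rangle=\sum_{a=1}^9du_a\,dv_a, \label{uv}
\end{equation}
where products of differentials are symmetrized.

Suppose first that $h$ has compact support in such a patch, with coordinates $x^i$. The Leibniz rule gives
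\begin{equation}
h_{ij}\,dx^idx^j=dx^i\,d(h_{ij}x^j)-\tfrac12\,d(x^ix^j)\,dh_{ij}.
\end{equation}
This has the form (\ref{uv}), where the $u_a$ are the three $x^i$ and the six $x^ix^j$.\footnote{This is the free map device of isometric embedding theory \cite{Nash,Gromov}. For embeddings in indefinite signature see also \cite{Clarke,Greene}.} The $v_a$ vanish outside the support of $h$. We may therefore multiply the $u_a$ by a cutoff equal to one near that support, without changing the sum. The resulting $\xi$ extends by zero to the whole manifold.

For general $h$, take a fine triangulation and cover the manifold by the open stars of the vertices of its barycentric subdivision. These are contractible patches. The stars around barycentres of $j$-dimensional simplices are pairwise disjoint, for each $j=0,1,2,3$. Split $h$ with a partition of unity, and apply the local construction in each star of type $j$ using $W_j$. Any two of these parameters have disjoint supports or lie in orthogonal subspaces. Their locally finite sum thus has no cross terms, and $\langle e+D\xi,e+D\xi\rangle=g+h$. This proves Result 1.

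The result covers Milne, the null orbifold, and the big bang $-dT^2+T^2d\Sigma^2$ over any closed hyperbolic surface $\Sigma$. It would equally turn Minkowski space into a geometry with a big bang. A smooth metric is therefore not enough to certify a resolution, and we turn to the frame.

\section{The Singularity That Survives a Bounce}

Call a frame {\em Einstein} at a point if, up to a Lorentz transformation, the $e_\mu$ form a basis of $V_1$. Its orientation is the sign of $\tau$. For Milne $\tau\propto T$, so the contracting and expanding phases have opposite orientations.

\begin{result}
(a) For every $N\ge2$, an Einstein frame is non-degenerate and has $\nu=-(N-1)\,{\rm sgn}\,\tau$. Any curve joining Einstein points of opposite orientation meets degenerate frames. The dimensions of $\ker{\cal T}$ at these points add up to at least $N-1$.

(b) For $N=3$, every frame with $\tau=0$ is degenerate.
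\end{result}

To prove (a), first take the $e_\mu$ to be an orthonormal basis of $V_1$, and regard the index of $\eta_\mu$ as an index in $V_1$. After dualizing the two-form, $\cal T$ becomes $\eta_a\mapsto\varepsilon_{abc}[e^b,\eta^c]$. On $V_1\otimes V_s$ this is a non-zero multiple of the spin-orbit operator. For total spin $j=s+1,s,s-1$, that operator has the eigenvalues
\[
\tfrac12\big[j(j+1)-2-s(s+1)\big]=s,\quad -1,\quad -s-1 .
\]
None vanishes. This is the known solvability of the torsion constraint on a spin-2 background \cite{Campoleoni}.

For the signature, use the basis $(e_1,e_2,e_3)=(L_+,L_-,H)$, which has $\tau=\tr L_+L_->0$. The form $B$ is invariant when the weight-$k$ parts of $\eta_1,\eta_2,\eta_3$ are scaled by $\lambda^{k-1},\lambda^{k+1},\lambda^{k}$ respectively. Components with a non-zero exponent pair only with components of the opposite exponent, so they contribute nothing to $\nu$. In the remaining subspace, $\eta_1$ has weight $1$, $\eta_2$ has weight $-1$ and $\eta_3$ is diagonal. Setting $G=[\eta_3,L_+]$, we find
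\begin{equation}
B=\tr\big(\eta_1\eta_2+\eta_2G+\eta_1G^{\rm t}\big)=\tr\big[(\eta_1+G)(\eta_2+G^{\rm t})\big]-\tr\big(GG^{\rm t}\big).
\end{equation}
The first term has signature zero in the shifted variables. The second is negative definite on the $N-1$ components of $\eta_3$. Hence $\nu=-(N-1)$, and a change of basis gives the formula for all Einstein frames.

Between opposite orientations, the number of positive eigenvalues of $B$ must therefore change by $N-1$. It can change only at a degenerate point, and there by at most $\dim\ker{\cal T}$. This proves (a).

For (b), let $S$ be the span of the $e_\mu$ and $K$ the span of their commutators. The operator $\cal T$ sends $S$-valued one-forms to $K$-valued two-forms. It has a kernel if $S=0$ or $\dim K<\dim S$, which leaves only the case $\dim S=\dim K=3$.

Now $\tau=0$ says that $S\subset K^\perp$. As $\dim K^\perp=5$, we can pick $w\in K^\perp$ outside $S$. The space $(S+\mathbb Rw)^\perp$ has dimension four and contains $K$. By invariance of the trace it also contains every $[e_\mu,w]$. Thus $[e_\mu,w]=\rho_\mu n$ modulo $K$, for a single vector $n$ and some numbers $\rho_\mu$. Choose $\kappa_\mu=\rho_\mu$, or any non-zero $\kappa_\mu$ if $\rho=0$. Then ${\cal T}(\kappa w)$ is $K$-valued. Together with the $S$-valued forms, $\kappa w$ spans a ten-dimensional space that $\cal T$ maps into a nine-dimensional one. This proves (b).\footnote{Only the dimension of the algebra and its invariant form were used, so (b) also holds for $su(2,1)$.}

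Part (a) assumes no symmetry. No gauge transformation confined to a finite interval of time can make Milne regular, for any $N$. The conclusion persists if the frame only tends to the two Milne frames as $T\to\pm\infty$, after $e_\phi$ is divided by $|T|$. This is because the signature of a non-degenerate form is stable under small perturbations.

Part (b) assumes nothing about the asymptotics. In a symmetric spin-3 gauge,
\begin{equation}
\tau=\tr\big(e_T[e_X,e_\phi]\big)=-\alpha r_C\tr\big([H,Y'][H,Y]\big)=-\frac{r_C}{\alpha}\,\partial_Tg_{\phi\phi}. \label{mono}
\end{equation}
The frame is thus degenerate whenever the circle stops contracting. In particular, the resolution (\ref{bounce}) is degenerate at $T=0$, where the big bang used to be.

\section{A Regular Resolution of the Toy Big Bang}

Equation (\ref{mono}) also tells us where to look. In a regular symmetric spin-3 gauge that ends in the expanding phase, the circle must always have been growing. It can still approach a non-zero size in the infinite past, as in the emergent universe scenario \cite{Ellis}.

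\begin{result}
For $N=3$ and any $\beta,\gamma>0$, the Milne universe has a regular symmetric gauge with metric (\ref{new}). This metric is globally hyperbolic. The curvature and the spin-3 field have bounded components in the comoving orthonormal frame. Moreover, for every $T_0>0$ there is a regular symmetric gauge, also globally hyperbolic and with bounded fields, in which $(\omega,e)$ equals the Milne solution for $T\ge T_0$.
\end{result}

We take
\begin{equation}
Y=y_1E_{12}+y_2E_{23}-z_1E_{21}-z_2E_{32}, \label{ansatz}
\end{equation}
so that Milne is $y_i=z_i=T/\sqrt2$. The frame is spanned by $H$ and
\begin{align*}
A&=Y'=y_1'E_{12}+y_2'E_{23}-z_1'E_{21}-z_2'E_{32},\\
C&=[H,Y]=y_1E_{12}+y_2E_{23}+z_1E_{21}+z_2E_{32}.
\end{align*}
Everything will be controlled by the four products
\begin{equation}
P=y_1z_1,\qquad Q=y_2z_2,\qquad U=y_1z_2,\qquad V=y_2z_1,
\end{equation}
which satisfy $PQ=UV$. Expanding the derivatives shows that the Wronskians $w_y=y_1y_2'-y_2y_1'$ and $w_z=z_1z_2'-z_2z_1'$ obey
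\begin{equation}
w_yw_z=U'V'-P'Q'. \label{wron}
\end{equation}

\medskip\noindent{\bf The frame.} We claim that the frame is non-degenerate wherever
\begin{equation}
P'\,Q'\,(P'+Q')\,U'\,V'\ne0. \label{crit}
\end{equation}
Use the basis $(e_1,e_2,e_3)=(A,C,H)$ and write $\zeta=\eta_3$. The system (\ref{kernel}) reads
\begin{equation}
[H,\eta_1]=[A,\zeta],\qquad [H,\eta_2]=[C,\zeta],\qquad [A,\eta_2]=[C,\eta_1]. \label{three}
\end{equation}
The first two equations can be solved for $\eta_1,\eta_2$ exactly when $[A,\zeta]$ and $[C,\zeta]$ have zero diagonal. This means
\[
y_i'\,\zeta_{i+1,i}+z_i'\,\zeta_{i,i+1}=0,\qquad y_i\,\zeta_{i+1,i}-z_i\,\zeta_{i,i+1}=0\qquad(i=1,2).
\]
These two systems have determinants $-P'$ and $-Q'$. Hence $\zeta$ is a diagonal matrix plus $uE_{13}+vE_{31}$. With $b_i=\zeta_{ii}-\zeta_{i+1,i+1}$, the commutators are
\begin{align*}
[A,\zeta]&=-(b_1y_1'-uz_2')E_{12}-(b_1z_1'-vy_2')E_{21}-(b_2y_2'+uz_1')E_{23}-(b_2z_2'+vy_1')E_{32},\\
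[C,\zeta]&=-(b_1y_1+uz_2)E_{12}+(b_1z_1+vy_2)E_{21}-(b_2y_2-uz_1)E_{23}+(b_2z_2-vy_1)E_{32}.
\end{align*}
On the solutions of the first two equations, (\ref{B}) reduces to $q=\tr(\eta_1[C,\zeta])$. The diagonal part of $\eta_1$ drops out. Its off-diagonal part is $[A,\zeta]$ with the signs of the $E_{21}$ and $E_{32}$ terms reversed. Multiplying out gives
\begin{equation}
q=-P'b_1^2-Q'b_2^2+(P'+Q')\,uv+(b_1+b_2)(w_zu+w_yv).
\end{equation}
Shifting $u$ and $v$ by multiples of $b_1+b_2$ brings this to
\begin{equation}
q=(P'+Q')\,\hat u\hat v-\Big[P'b_1^2+Q'b_2^2+\frac{w_yw_z}{P'+Q'}(b_1+b_2)^2\Big].
\end{equation}
By (\ref{wron}), the form in brackets has determinant $P'Q'+w_yw_z=U'V'$. So $q$ is a non-degenerate form in $(b_1,b_2,u,v)$.

A solution of all of (\ref{three}) lies in the kernel of $B$. Its $\zeta$ then lies in the kernel of $q$, and must vanish. It follows that $\eta_1$ and $\eta_2$ are diagonal. Let $c_i$ and $d_i$ be the differences of their consecutive diagonal entries. The third equation gives $d_iy_i'=c_iy_i$ and $d_iz_i'=-c_iz_i$. The determinants are again $P'$ and $Q'$ up to sign, so $\eta_1=\eta_2=0$. This establishes (\ref{crit}).

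\medskip\noindent{\bf The metric.} Write $y\cdot z=y_1z_1+y_2z_2$. The matrix $H$ is orthogonal to $A$ and $C$, and
\[
\langle A,A\rangle=-y'\cdot z',\qquad \langle C,C\rangle=y\cdot z,\qquad\langle A,C\rangle=\tfrac12(y'\cdot z-y\cdot z').
\]
Assume $R^2\equiv P+Q>0$. Define $\tilde\phi$ by $\alpha\,d\tilde\phi=\alpha\,d\phi+\sigma\,dT$, where $\sigma=\langle A,C\rangle/R^2$. Now complete the square, and use $(y'\cdot z')(y\cdot z)-(y'\cdot z)(y\cdot z')=w_yw_z$ together with (\ref{wron}). The result is
\begin{equation}
ds^2=-{\cal N}^2dT^2+r_C^2dX^2+\alpha^2R^2d\tilde\phi^2,\qquad {\cal N}^2R^2=U'V'+\tfrac14(P'-Q')^2. \label{lapse}
\end{equation}
So if $P',Q',U',V'$ and $P+Q$ are all positive, the frame is non-degenerate and the metric is Lorentzian.

\medskip\noindent{\bf The solution.} Given $\beta$ and $\gamma$, fix $p_+>p_->0$ by $p_+-p_-=\beta^2$ and $4p_+p_-=\gamma^4$. For $T>0$ set
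\begin{equation}
P=\frac{T^2}2+p_+,\qquad Q=\frac{T^2}2-p_-,\qquad V=\frac{T^2}2,\qquad U=\frac{PQ}{V}=\frac{T^2}2+\beta^2-\frac{\gamma^4}{2T^2}. \label{sol}
\end{equation}
These products come from the smooth functions
\begin{equation}
y_1=z_1=\sqrt P,\qquad y_2=V/\sqrt P,\qquad z_2=U/\sqrt P. \label{yz}
\end{equation}
We have $P'=Q'=V'=T$, $U'=T+\gamma^4/T^3$ and $R^2=T^2+\beta^2$, all of them positive. The frame is therefore non-degenerate everywhere, and (\ref{lapse}) is the metric (\ref{new}).

The lapse behaves as $\gamma^2/(\beta T)$ for $T\to0$ and tends to $1$ for $T\to\infty$. Proper time $t=\int{\cal N}dT$ thus runs over the whole real line.\footnote{With $t$ as the time coordinate, the solution has the form (\ref{sym}) with $Y$ smooth on all of $\mathbb R$. An everywhere smooth gauge transformation therefore relates it to the entire double cone (\ref{milne}) as well.} Along a geodesic with affine parameter $\lambda$, the momenta $k_X=r_C^2\,dX/d\lambda$ and $k_\phi=\alpha^2R^2\,d\tilde\phi/d\lambda$ are conserved, and
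\[
\Big(\frac{dt}{d\lambda}\Big)^2=\frac{k_X^2}{r_C^2}+\frac{k_\phi^2}{\alpha^2R^2}+{\rm const}.
\]
Since $R\ge\beta$, all three velocities are bounded. Every geodesic, whether timelike, null or spacelike, is therefore complete. The same bound on $R$ limits the coordinate speed of causal curves, so the slices of constant $t$ are Cauchy surfaces.

The $X$ direction is a flat factor, so the Ricci scalar determines the whole curvature. From $dR/dt=T^2/\sqrt{T^4+\gamma^4}$ we obtain
\begin{equation}
{\cal R}=\frac2R\frac{d^2R}{dt^2}=\frac{4\gamma^4T^2}{(T^4+\gamma^4)^2},
\end{equation}
which is bounded and vanishes at both ends.

The spin-3 field is proportional to the cubic form $\tr e^3$. Let $\mu_i$ be the symmetric product of the $(i,i+1)$ and $(i+1,i)$ entries of $e$. Then
\[
ds^2=r_C^2dX^2+\mu_1+\mu_2,\qquad \tr e^3=3r_C\,dX\,(\mu_1-\mu_2),
\]
so it is enough to bound $\mu_1$. In terms of the unit one-forms $dt$ and $\theta=\alpha R\,d\tilde\phi$,
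\[
\mu_1=-\frac{T^2}{4P{\cal N}^2}\,dt^2+P\Big(\frac{\theta}{R}-\frac{\sigma}{\cal N}\,dt\Big)^2,\qquad \sigma=\frac{\beta^2T^2-\gamma^4}{2TPR^2}.
\]
The functions $T^2/(P{\cal N}^2)$, $P/R^2$ and $P\sigma^2/{\cal N}^2$ are continuous and have finite limits as $T\to0$ and $T\to\infty$. The spin-3 field is thus bounded.

Finally, fix $T_0>0$. Choose a smooth $\chi(T)\ge0$ equal to $1$ for $T\le T_0/2$ and to $0$ for $T\ge T_0$. Replace $p_\pm$ by $\chi p_\pm$ in $P$ and $Q$, keeping $V=T^2/2$, $U=PQ/V$ and (\ref{yz}). At $p_\pm=0$ all four derivatives equal $T$. For small $p_\pm$ they therefore stay positive on the compact interval $[T_0/2,T_0]$. Before this interval the solution is (\ref{sol}), and after it the solution is exactly Milne. The arguments for completeness, global hyperbolicity and boundedness carry over. This proves Result 3.

Spin 3 is the least that could have worked. For $N=2$, a regular gauge would give a complete flat spacetime, which is a quotient of Minkowski space by a freely acting holonomy group. The Milne holonomy contains a boost with fixed points.

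\section{Towards Regular Gauges for Other Singularities}

The gauge dependence of horizons and singularities was first exhibited for higher spin black holes \cite{Ammon,Castro}. Cosmological metrics were then smoothed one example at a time: de Sitter quotients in \cite{KR1} and, with higher rank groups, in \cite{Burrington}, Milne in \cite{KR2}, and the null orbifold in \cite{Kiran}. The flat space examples were re-examined in \cite{Gary} from the point of view of boundary conditions and charges. For vanishing cosmological constant and $N\ge10$, Result 1 treats all metric singularities at once. It makes no claim about the frame.

Result 2 uses no field equations. It applies equally with a cosmological constant, where the torsion constraint is the same. It also applies to the null orbifold resolution of \cite{Kiran}, which adds an element of $V_2$ to a single component of an $sl(2,\mathbb R)$-valued frame. That leaves $\tau$ unchanged, so the frame is still degenerate on the original singular surface. Throughout, a gauge has meant one globally defined frame. Degenerate points can be avoided by gluing patches with translations \cite{FN}, but the metrics of the patches then need not agree on the overlaps.

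Two features of our resolution should be kept in mind. First, the frame is non-degenerate at every point, but not uniformly so, since $\tau/\sqrt{-g}=-2\,dR/dt$ tends to zero in the infinite past. In a symmetric spin-3 gauge some decay of $\tau$ is unavoidable: $g_{\phi\phi}$ is monotonic, and as long as it stays positive, (\ref{mono}) makes $\tau$ integrable over the past. Second, the gauge parameter is finite at each time but grows without bound as $t\to-\infty$. For periodic $X$ there is no spatial boundary, and so no surface charge that it could change. Requiring it instead to switch off in the past would, by Result 2, leave no regular gauge at all.

Our statements are classical, and we have added nothing to the worldsheet evidence of \cite{Craps}. We have also constructed a regular gauge only for Milne and only for $N=3$. The hyperbolic big bang $-dT^2+T^2d\Sigma^2$ is a natural next case. There $\tau\propto T^2$, so the two phases have the same orientation and the index of section 4 is no obstacle. Could that universe, at large enough $N$, have a bounce that is regular?

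\end{document}
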